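\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Largest excess conductance of elastic normal-metal/superconductor junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-bias conductance of normal-metal/Anderson-insulator/superconductor junctions can be more than twice its normal-state value, and this has been attributed to electron interactions. We prove that elastic tunneling of independent electrons through suitably tuned localized states can exceed the factor of two at finite temperature $T$, even in a macroscopic junction whose normal conductance has no energy dependence. For clusters of states coupled to the superconductor by $n$ channels, the largest possible ratio is $\min(\sqrt n,\,1+\Delta/T)$ up to absolute constants, where $\Delta$ is the gap. For unrestricted $n$ it lies between $\pi\Delta/4T$ and $\pi(1+\Delta^2/4T^2)^{1/2}$. In the large-gap limit, 18 channels suffice to exceed two, whereas single-channel paths never do.
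\end{abstract}

\maketitle

An electron that is Andreev reflected at the boundary between a normal metal (N) and a superconductor (S) transfers twice its own charge. For a clean contact, the zero-bias resistances in the normal and superconducting states therefore have the ratio $\rho=R_0^N/R_0^S=2$ \cite{btk}. Beenakker showed that at zero temperature and magnetic field no elastic scatterer does better: a channel of transmission $\tau$ contributes $2\tau^2/(2-\tau)^2\le2\tau$ to the conductance \cite{been}. Yet Vaknin, Frydman and Ovadyahu measured $\rho$ between 2 and 4 in most of their Au/InO$_x$/Pb junctions \cite{vfo}. They proposed coherent tunneling through the localized states of the barrier as the origin of the anomaly, and left open whether it can give $\rho>2$.

Calculations for such barriers have given much smaller values. Aleiner, Clarke and Glazman found $\rho\approx0.27$ for resonant tunneling through one or two localized states \cite{acg}. Nikoli\'c and Dragomirova obtained 0.4--0.6 for the three-dimensional Anderson model, and concluded that $\rho>2$ calls for electron correlations \cite{nd}. These are zero-temperature results. At finite temperature the electron and the hole probe the barrier at different energies. A weakly coupled Andreev level then contributes in first order in its coupling to N \cite{if}, and Beenakker's inequality does not apply.

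In this note we determine how large $\rho$ can be for elastic tunneling at finite temperature. We construct barriers with $\rho>2$, and we prove upper bounds that match the construction in their dependence on both the channel number and the temperature. We know of no earlier determination of this maximum.

We use the standard scattering description \cite{been}: independent electrons, time-reversal and spin symmetry, a step-like pair potential $\Delta$, and the Andreev approximation. We set $\hbar=k_B=1$. The barrier consists of many coherent clusters in parallel. Each is coupled to S by $n$ channels and to N by any number of channels. The levels of a cluster are shifted together by a uniformly distributed random energy, so summing over clusters amounts to integrating over the Fermi level $\mu$. This is part of any disorder average with a flat density of site energies, such as that of Ref.~\cite{acg}. It makes the normal conductance independent of energy and temperature, as it nearly is in the experiment. Upper bounds for one type of cluster carry over to mixtures.

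A cluster is specified by its $n\times n$ normal-state reflection matrix $r_z$, seen from the S side at energy $z$. This matrix is symmetric, analytic for $\operatorname{Im}z>0$, and a contraction. Put $A_x=1-r_xr_x^\dagger$. The total transmission is $\tau_x=\Tr A_x$, and we assume $0<\int\tau<\infty$. At excitation energy $E$ the electron has energy $x=\mu+E$ and the missing electron has energy $y=\mu-E$. Two Andreev reflections multiply an amplitude by $-c$, where $c(E)=\exp[2i\arcsin(E/\Delta)]$ is continued analytically so that $|c|<1$ for $\operatorname{Im}E>0$. The large-gap limit, written $\Delta=\infty$, is $c=1$. Define
\begin{equation}
s=c\,r_xr_y^\dagger,\qquad \Psi=(1+s)^{-1}A_x^{1/2},\qquad \Phi=c\,r_y^\dagger\Psi .
\end{equation}
Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm. Summed over incident channels, the electron flux from the cluster towards S is $\|\Psi\|^2$ and the returning electron flux is $\|\Phi\|^2$.

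In units of $2e^2/h$ the spectral conductance is $g=\Tr(1-r_{ee}^\dagger r_{ee}+r_{he}^\dagger r_{he})$, where $r_{ee}$ and $r_{he}$ describe normal and Andreev reflection back into N \cite{btk,been}. Flux conservation gives $\Tr r_{he}^\dagger r_{he}\le\Tr(1-r_{ee}^\dagger r_{ee})=\|\Psi\|^2-\|\Phi\|^2$, with equality below the gap. Hence
\begin{align}
&0\le g\le2\left(\|\Psi\|^2-\|\Phi\|^2\right)&&\text{for all }E,\label{flux}\\
&g=2a,\qquad a(x,y)=\|A_y^{1/2}\Psi\|^2=a(y,x)&&\text{for }|E|<\Delta.\label{sub}
\end{align}
Integrating over $\mu$, and over $E$ with the derivative of the Fermi function, we obtain
\begin{equation}
\rho=\frac{\iint k(x-y)\,g(x,y)\,dx\,dy}{\int\tau_x\,dx},\qquad k(z)=\frac1{8T\cosh^2(z/4T)} .\label{rho}
\end{equation}
Let $\rho_n$ be the supremum of $\rho$ over all $n$-channel clusters at given $\Delta$ and $T$. It is nondecreasing in $n$, since totally reflecting channels can be added. Let $\rho_\infty$ be its limit.

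\medskip
\noindent{\bf Theorem 1.} {\em Let $M$ be a positive integer, $0<E_0<\Delta\le\infty$, and $t_0=(\Delta^2-E_0^2)^{-1/2}$. If
\begin{equation}
t>Mt_0,\qquad (t-Mt_0)(t-t_0)>M\left(E_0^{-2}-\Delta^{-2}\right),\label{cond}
\end{equation}
then
\begin{equation}
\rho_{2M}\ge\frac{\pi M}{4Tt\cosh^2(E_0/2T)} .\label{lower}
\end{equation}
Clusters with finitely many resonances (rational $r_z$) suffice.}

\medskip
\noindent{\bf Theorem 2.} {\em For all $n$, $\Delta$ and $T>0$,
\begin{equation}
\rho_n\le\pi\sqrt{1+\Delta^2/4T^2}\qquad\text{and}\qquad\rho_n\le C\sqrt n,\label{upper}
\end{equation}
where $C$ is an absolute constant.}

\medskip
\noindent{\bf Theorem 3.} {\em For $n=1$, $\Delta=\infty$ and every $T>0$,}
\begin{equation}
\rho\le\frac{\int2\tau_x(2-\tau_x)^{-1}dx}{\int\tau_x\,dx}\le2 .\label{one}
\end{equation}

For $\Delta=\infty$, taking $E_0=3T/2$ and $t\downarrow\sqrt M/E_0$ in Theorem 1 gives $\rho_{2M}>0.70\sqrt M$, so that $\rho_{18}>2.1$. For finite $\Delta$ the choice $t=Mt_0+\sqrt M/E_0$ satisfies Eq.~(\ref{cond}). Letting $M\to\infty$ and then $E_0\to0$, we find
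\begin{equation}
\frac{\pi\Delta}{4T}\le\rho_\infty\le\pi\sqrt{1+\frac{\Delta^2}{4T^2}} .\label{both}
\end{equation}
The two sides differ by a factor of two when $T\ll\Delta$. Lead at the 4.11~K of Ref.~\cite{vfo} has $\Delta\approx3.5T$, for which $\rho_\infty>2.7$. A finite example at this temperature is $M=150$, $E_0=0.8T$, $t=49/T$, which gives $\rho_{300}>2.05$.

For $n\ge2$ and $\Delta\ge2T$, the same formula for $t$ with $E_0=T$ and $M=\lfloor n/2\rfloor$ bounds $\rho_n$ below by a constant times $(T/\Delta+n^{-1/2})^{-1}$. Since also $\rho_n\ge1$ in all cases \cite{open}, Theorems 1 and 2 give, up to absolute constants,
\begin{equation}
\rho_n\asymp\min\left(\sqrt n,\;1+\Delta/T\right).
\end{equation}

The idea behind Theorem 1 is to let each level that is coupled to N take part in Andreev resonances with $M$ partners, while it is counted only once in the normal conductance. Causality requires the delay time $t$ of these resonances to grow with $M$, which reduces their area. For a large gap, however, $t$ need grow only as $\sqrt M$.

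To prove Theorem 1, write $r=(1+iK)^{-1}(1-iK)$, with a symmetric reaction matrix $K$ satisfying $Y=(K^\dagger-K)/2i\ge0$ in the upper half-plane. A localized state of energy $\epsilon$, with real couplings $w$ to the S channels and width $\gamma$ due to N, contributes $ww^{\mathsf T}/(z-\epsilon+i\gamma)$ to $K$. Direct multiplication gives $A=4(1+iK)^{-1}Y(1-iK^\dagger)^{-1}$. Below the gap, with $\beta=\arcsin(E/\Delta)$, it also gives
\begin{equation}
1+s=2e^{i\beta}(1+iK_x)^{-1}F\,(1-iK_y^\dagger)^{-1},\qquad
F=(1+K_xK_y^\dagger)\cos\beta+(K_x-K_y^\dagger)\sin\beta .
\end{equation}
Therefore
\begin{equation}
\tau=4\|(1+iK)^{-1}Y^{1/2}\|^2,\qquad a=4\|Y_y^{1/2}F^{-1}Y_x^{1/2}\|^2 .\label{K}
\end{equation}
Let $f(p,q,\beta)=(1+pq)\cos\beta+(p-q)\sin\beta$ be the scalar form of $F$. Put $\beta_0=\arcsin(E_0/\Delta)$, $\kappa=\tan(\pi/4-\beta_0/2)>0$ and $\lambda=1+\kappa^2$, so that $2\kappa=\lambda\cos\beta_0$. At the point $(-\kappa,\kappa,\beta_0)$,
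\begin{equation}
f=0,\qquad\partial_pf=1,\qquad\partial_qf=-1,\qquad\partial_\beta f=-\lambda .\label{der}
\end{equation}

Assign distinct energies $z_m$ to the $2M$ channels. Half of them, labeled $j$, lie within a small distance $\sigma$ of $E_0$. The others, labeled $l$, lie within $\sigma$ of $-E_0$. Let $\beta_{jl}=\arcsin[(z_j-z_l)/2\Delta]$. We first equip each channel with levels that are decoupled from N, described by a real rational function $Q_m(z)$. We require, for all $j$ and $l$,
\begin{equation}
Q_j(z_j)=-\kappa,\quad Q_l(z_l)=\kappa,\quad f(-\kappa,Q_j(z_l),\beta_{jl})=0,\quad f(Q_l(z_j),\kappa,\beta_{jl})=0 .\label{int}
\end{equation}
This fixes each $Q_m$ at $M+1$ points, and there we also require $Q_m'=-\lambda(t-t_0)/2$. At the other $M-1$ assigned energies we require $Q_m=0$.

Such functions are supplied by the boundary Nevanlinna--Pick theorem \cite{pick}. Suppose real values and derivatives of $Q$ are prescribed at distinct real points. Form the matrix with diagonal entries $-Q'(z)$ and off-diagonal entries $-[Q(z)-Q(z')]/(z-z')$. If it is positive definite, the data are matched by a real rational $Q$ that is regular at these points and has $\operatorname{Im}Q\le0$ in the upper half-plane.

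Consider $Q_j$. By Eqs.~(\ref{der}) and (\ref{int}), its prescribed value at $z_l$ is a smooth function of $z_l$ with slope tending to $\lambda t_0/2$ as $\sigma\to0$. The matrix for its first $M+1$ points therefore tends to
\begin{equation}
\frac\lambda2\begin{pmatrix}t\,1-t_0\,{\bf e}{\bf e}^{\mathsf T}&{\bf e}\cos\beta_0/E_0\\ {\bf e}^{\mathsf T}\cos\beta_0/E_0&t-t_0\end{pmatrix},
\end{equation}
where ${\bf e}$ denotes a vector with all entries 1. The same limit holds for $Q_l$. Taking a Schur complement shows that this matrix is positive definite exactly under Eq.~(\ref{cond}). Definiteness persists for small $\sigma$. It also survives the addition of the other $M-1$ points if we choose $-Q_m'$ large enough there. So the $Q_m$ exist.

Now add one weakly coupled level at zero energy that is shared by all channels. In each channel add also one narrow level at $z_m$ that is coupled to N:
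\begin{equation}
K_z=\diag Q_m(z)+\frac{\lambda\eta bE_0}{2z}\,{\bf e}{\bf e}^{\mathsf T}+\diag\frac{\lambda\eta^2b^2}{z-z_m+i\eta} .\label{model}
\end{equation}
Here $\eta,b>0$. We shall let $\eta\to0$, then $\sigma\to0$, then $b\to0$.

The matrix $Y$ is diagonal, with $Y_{mm}=\lambda\eta b^2/(1+u^2)$ at $z=z_m+\eta u$. The $m$th column of $(1+iK)^{-1}$ has squared norm at most 1, and this tends to $1/\lambda$ at fixed $u$. By Eq.~(\ref{K}) and dominated convergence,
\begin{equation}
\lim_{\eta\to0}\eta^{-2}\int\tau=8\pi Mb^2 .\label{den}
\end{equation}

Next set $x=z_j+\eta u$ and $y=z_l+\eta v$, with $(u,v)$ in a bounded set. Then $F=F_0+\eta F_1+O(\eta^2)$, with $F_0$ diagonal. By Eq.~(\ref{int}) the entries $j$ and $l$ of $F_0$ vanish. The others tend to $f(0,\kappa,\beta_0)=f(-\kappa,0,\beta_0)=\kappa$ as $\sigma\to0$, so they are nonzero. By Eq.~(\ref{der}), the block of $F_1$ in channels $j,l$ tends as $\sigma\to0$ to $\lambda W$, where
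\begin{equation}
W=\begin{pmatrix}d+b^2/(u+i)&b\\ b&d-b^2/(v-i)\end{pmatrix},\qquad d=b-\frac t2(u-v).
\end{equation}
The slopes of the $Q_m$ supply $t-t_0$ of the delay $t$, and the variation of $\beta$ supplies $t_0$. The matrix $W$ is invertible because its imaginary part is negative definite. Hence the $j,l$ block of $\eta F^{-1}$ tends to $(\lambda W)^{-1}$ in the first two limits, uniformly on bounded sets. Keeping only the $(l,j)$ matrix element in Eq.~(\ref{K}), we obtain
\begin{equation}
\liminf a\ge\frac{4b^6}{(1+u^2)(1+v^2)\,|\det W|^2} .\label{aW}
\end{equation}

For small $b$ there are two resonance lines, $d=\pm b$. Near each, put $d=\pm b+b^2\xi$ and $h=1/(1+u^2)$. For bounded $(u,\xi)$ the two regions are disjoint when $b$ is small. In them $v=u+O(b)$ and $\det W=\pm2b^3(\xi-ih)+O(b^4)$. The right side of Eq.~(\ref{aW}) thus tends to $h^2/(\xi^2+h^2)$, whose integral over the $(u,\xi)$ plane is $\pi^2$. Since $|dv|=2b^2|d\xi|/t$, the pair $(j,l)$ contributes at least $4\pi^2/t$ to $(\eta b)^{-2}\iint a\,dx\,dy$ in the limit.

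There are $M^2$ such pairs, and as many with $x$ and $y$ exchanged. The numerator of Eq.~(\ref{rho}), divided by $(\eta b)^2$, therefore has lower limit at least $2k(2E_0)\cdot2M^2\cdot4\pi^2/t$. With Eq.~(\ref{den}) this gives $\rho_{2M}\ge2\pi Mk(2E_0)/t$, which is Eq.~(\ref{lower}). $\square$

\medskip
The upper bounds rest on a positive harmonic function familiar from the theory of Aleksandrov--Clark measures \cite{clark}. For a contraction $S$, with $Z=(1+S)^{-1}$, let
\begin{equation}
P(S)=Z+Z^\dagger-1=Z(1-SS^\dagger)Z^\dagger=Z^\dagger(1-S^\dagger S)Z\ge0 .\label{P}
\end{equation}
If $S(z)$ is a strict contraction that is analytic or antianalytic in the upper half-plane, then $P(S(z))$ is positive and harmonic there. Its boundary values obey the matrix inequality
\begin{equation}
\int p_\ell(x-\mu)P(S(x))\,dx\le P(S(\mu+i\ell)),\qquad p_\ell(x)=\frac{\ell}{\pi(x^2+\ell^2)} .\label{poisson}
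\end{equation}

To prove Theorem 2 we may take $\Delta$ finite, because the case $\Delta=\infty$ then follows by Fatou's lemma. Since $\|s\Psi\|=\|r_x\Phi\|\le\|\Phi\|$, Eqs.~(\ref{flux}) and (\ref{P}) give $g\le2\Tr A_xP(s)$. Apply Eq.~(\ref{poisson}) to the variable $y$, with center $x$. At $y=x+i\ell$ the operator norm of the continued $s$ is at most $c_0=c(i\ell/2)$. There $P(s)\le(1+c_0)/(1-c_0)=(1+4\Delta^2/\ell^2)^{1/2}$, and so
\begin{equation}
\iint p_\ell(x-y)\,g\,dx\,dy\le2\sqrt{1+4\Delta^2/\ell^2}\int\tau .\label{lor}
\end{equation}
The inequality $\cosh^2u\ge1+u^2$ gives $k\le(\pi/2)p_{4T}$, and the first bound in Eq.~(\ref{upper}) follows.

For the second bound, let $J(\ell)$ be the integral of $g$ over $|x-y|\le\ell$. We show that for all $\ell>0$
\begin{equation}
J(\ell)\le784\pi\sqrt n\;\ell\int\tau .\label{J}
\end{equation}
Integrating against $-k'(\ell)$ then gives the theorem with $C=392\pi$, a constant we have not tried to optimize. Put $\varepsilon=n^{-1/2}$. For $\ell>\varepsilon\Delta/10$, Eq.~(\ref{J}) follows from Eq.~(\ref{lor}), because $p_\ell\ge1/(2\pi\ell)$ on $[-\ell,\ell]$.

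Suppose then that $\ell\le\varepsilon\Delta/10$. Let $x$ and $y$ range over $I=[\mu-\ell,\mu+\ell]$, so that $g=2a$. Write $z_0=\mu+i\ell$, $r_0=r_{z_0}$, and
\[
c_1=c\Big(\frac{z_0-y}2\Big),\qquad c_2=c\Big(\frac{x-\bar z_0}2\Big),\qquad S_1=c_1r_0r_y^\dagger,\qquad S_2=c_2r_0^\dagger r_x .
\]
The numbers $c$, $c_1$, $c_2$ all lie within $\varepsilon/4$ of 1. From $A_x\le1-ss^\dagger$ we have $\Psi\Psi^\dagger\le P(s)$. With $s'=c\,r_y^\dagger r_x$ we have $\Phi=(1+s')^{-1}c\,r_y^\dagger A_x^{1/2}$ and $|c|^2r_y^\dagger A_xr_y\le1-s's'^\dagger$, whence $\Phi\Phi^\dagger\le P(s')$. Equation (\ref{poisson}) now gives
\begin{equation}
\int_I\Psi\Psi^\dagger dx\le2\pi\ell\,P(S_1),\qquad\int_I\Phi\Phi^\dagger dy\le2\pi\ell\,P(S_2).\label{two}
\end{equation}

Let $\alpha_x\le\min(1,\tau_x)$ be the largest eigenvalue of $A_x$. By the symmetry of $a$, the part $\Omega$ of $I\times I$ where $\alpha_y\le\alpha_x$ carries at least half of $\iint_{I\times I}a$. Put $\Theta=2\pi\ell\int_I\tau$ and $D=1-r_0r_0^\dagger$. Let $\Pi$ project on the eigenvectors of $D$ with eigenvalue below $\varepsilon$. We estimate $(1-\Pi)\Psi$ and $\Pi\Psi$ separately.

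For the first, take a unit vector $u$ with $\Pi u=0$, and set $v=(1+S_1^\dagger)^{-1}u$. Since $1-S_1S_1^\dagger\ge D$, Eq.~(\ref{P}) gives
\[
\varepsilon\|(1-\Pi)v\|^2\le u^\dagger P(S_1)u\le2\|(1-\Pi)v\| .
\]
Hence $u^\dagger P(S_1)u\le4/\varepsilon$, and by Eq.~(\ref{two})
\begin{equation}
\iint_\Omega\|A_y^{1/2}(1-\Pi)\Psi\|^2\le4\sqrt n\,\Theta .\label{first}
\end{equation}

For the second, the relations $\Psi+r_x\Phi=A_x^{1/2}$ and $\Phi=c\,r_y^\dagger\Psi$ imply the identity
\[
(c+c_1c_2r_0r_0^\dagger)\Psi=c(1+S_1)\Psi-c_1r_0(1+S_2)\Phi+c_1c_2r_0r_0^\dagger A_x^{1/2}.
\]
The matrix multiplying $\Psi$ on the left commutes with $\Pi$ and has real part at least $3/4$. Therefore
\begin{equation}
\tfrac34\|\Pi\Psi\|\le\|\Pi(1+S_1)\Psi\|+\|\Pi r_0(1+S_2)\Phi\|+\sqrt{\tau_x}.\label{split}
\end{equation}
The factors $1+S_1$ and $1+S_2$ cancel the resonant denominators in Eq.~(\ref{two}). What remains is
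\begin{align*}
1-S_1S_1^\dagger&\le\varepsilon/2+D+r_0(1-r_y^\dagger r_y)r_0^\dagger,\\
r_0(1-S_2S_2^\dagger)r_0^\dagger&\le\varepsilon/2+D+r_0r_0^\dagger A_xr_0r_0^\dagger .
\end{align*}
The traces of these matrices against $\Pi$ are at most $\frac32\sqrt n+\tau_y$ and $\frac32\sqrt n+\tau_x$ respectively.

Square each term on the right of Eq.~(\ref{split}), multiply by $\alpha_y$, and integrate over $\Omega$. In the first term we integrate over $x$ first, and get at most $2\pi\ell\int_I\alpha_y(\frac32\sqrt n+\tau_y)\,dy\le\frac52\sqrt n\,\Theta$. In the second we use $\alpha_y\le\alpha_x$ and integrate over $y$ first, with the same result. The third gives at most $\Theta/\pi$. Now $\|A_y^{1/2}\Pi\Psi\|^2\le\alpha_y\|\Pi\Psi\|^2$, so Eq.~(\ref{first}) and the triangle inequality in $L^2(\Omega)$ yield
\[
\iint_{I\times I}a\le2\Big[2+\tfrac43\big(2\sqrt{5/2}+\pi^{-1/2}\big)\Big]^2\sqrt n\,\Theta\le98\sqrt n\,\Theta .
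\]
Finally integrate over $\mu$. A pair with $|x-y|\le\ell$ lies in $I\times I$ for a set of $\mu$ of length at least $\ell$, and $\int\Theta\,d\mu=4\pi\ell^2\int\tau$. This proves Eq.~(\ref{J}). $\square$

\medskip
To prove Theorem 3, put $\chi_x=[\tau_x/(2-\tau_x)]^{1/2}$. Here $s=r_x\bar r_y$ is a scalar, and $(1-|s|^2)^2\ge(1-|r_x|^4)(1-|r_y|^4)$. Thus $a=\tau_x\tau_yP(s)/(1-|s|^2)\le\chi_x\chi_yP(s)$, and it is enough to show that
\begin{equation}
\iint k(x-y)\,\chi_x\chi_y\,P(r_x\bar r_y)\,dx\,dy\le\int\chi^2\label{form}
\end{equation}
for every square-integrable $\chi\ge0$. By Fatou's lemma we may scale $r$ down at fixed $\chi$ and assume $\sup|r|<1$. Then $P(s)=1+2\operatorname{Re}\sum_{m\ge1}(-s)^m$ converges uniformly.

We pass to the time domain. Let
\[
\varphi_m(\theta)=\frac1{\sqrt{2\pi}}\int\bar r_x^{\,m}\chi_xe^{-ix\theta}dx,\qquad U_m(\theta)=\int_\theta^\infty|\varphi_m|^2 .
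\]
Since $r$ is bounded and analytic, multiplication by $r$ preserves the space of functions whose transform is supported in $(\theta,\infty)$. If $\Pi_\theta$ is the projection on this space, then $\Pi_\theta\bar r=\Pi_\theta\bar r\,\Pi_\theta$. Together with $|r|\le1$ this gives $U_{m+1}(\theta)\le U_m(\theta)$. Consequently
\[
V=U_0+2\sum_{m\ge1}(-1)^mU_m=\sum_{m\ge0}(-1)^m(U_m-U_{m+1})
\]
satisfies $|V|\le U_0$.

The transform $\hat k(\theta)=\int k(z)e^{-iz\theta}dz=2\pi T\theta/\sinh(2\pi T\theta)$ is even and decreases from 1 to 0 for $\theta>0$. Moreover
\[
\iint k\,\chi_x\chi_y\,s^m\,dx\,dy=\int\hat k\,|\varphi_m|^2d\theta=\int_0^\infty|\hat k'(\theta)|\,[U_m(-\theta)-U_m(\theta)]\,d\theta .
\]
The left side of Eq.~(\ref{form}) is therefore a weighted mean of $V(-\theta)-V(\theta)$, which is at most $U_0(-\theta)+U_0(\theta)$. Because $\chi$ is real, $|\varphi_0|$ is even, and this last sum equals $\int\chi^2$. $\square$

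\medskip
The quantity $2\tau/(2-\tau)$ in Eq.~(\ref{one}) is the familiar result of adding the multiple reflections without interference, and the bound cannot be improved \cite{sharp}. In the large-gap limit, then, independent single-channel chains cannot account for the measurements, whatever their length and whatever the temperature. An elastic explanation in this limit needs clusters that couple several channels coherently.

Theorem 1 shows that such clusters exist, so a ratio above two at finite temperature is not in itself evidence for interactions. It does not show that amorphous InO$_x$ contains them. The levels in Eq.~(\ref{model}) are finely tuned relative to one another, and only their common shift is random. For any fixed elastic barrier the ratio must also return to at most two at $T=0$ \cite{been}, so the saturation reported in Ref.~\cite{vfo} would have to end on further cooling. We have not addressed the growth of the width of the anomaly with barrier thickness. Whether independently distributed site energies can give $\rho>2$, and which $n$ between 2 and 18 is the first to exceed two in the large-gap limit, remain open.

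\begin{thebibliography}{99}
\bibitem{open} Take a scalar rational $r$ with $\tau_x=1/[1+(x/B)^{2m}]$, and let $m\to\infty$ and then $B/T\to\infty$. Inside the band $r\to0$ and $g\to1+|c|$. Hence $\rho_1\ge1$ for every $\Delta$. With Theorem 3 this also gives $\rho_1=2$ for $\Delta=\infty$.
\bibitem{sharp} Take any cluster with continuous $\tau$ and insert a ballistic delay, $r_z\to e^{izt}r_z$. As $t\to\infty$ the phase of $s$ is averaged out, which replaces $P(s)$ by 1. Letting $T\to0$ afterwards gives equality in the first inequality of Eq.~(\ref{one}).
\end{thebibliography}

\end{document}
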